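\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\centerline{\bf\Large Graphs with 2-convex balls and weakly systolic groups}

\bigskip\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\footnotesize {\bf Abstract.}
Chalopin, Chepoi, and Giocanti proved that groups acting geometrically on graphs with convex balls (CB-groups) are biautomatic, and asked whether they are weakly systolic. In this paper, we show that they are. More generally, a group is weakly systolic as soon as it acts geometrically on a graph whose balls are 2-convex and whose isometric cycles have bounded length; graphs with convex balls correspond to the bound 5. The proof rests on a structural result valid for all graphs with 2-convex balls: after deleting the edges at which the triangle condition fails, every connected component is an isometric weakly bridged subgraph. For graphs with convex balls, these components and certain convex sets of diameter 2 are the bags of a canonical tree-decomposition.}

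\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper is about graphs whose balls satisfy a convexity condition and about the groups acting on them. A graph has \emph{2-convex balls} if, for all vertices $u$ and $x$, the neighbors of $x$ which are closer to $u$ are pairwise adjacent. By results of Soltan and Chepoi \cite{SC} and of Farber and Jamison \cite{FJ}, all balls of a graph are convex exactly when they are 2-convex and no isometric cycle is longer than 5. Such graphs are called \emph{CB-graphs}.

The best understood CB-graphs are the bridged graphs, which are the 1-skeletons of systolic complexes \cite{Che,Hag,JS06}, and the weakly bridged graphs, which are the 1-skeletons of the weakly systolic complexes of Osajda \cite{Osa}. Among the graphs with 2-convex balls, the weakly bridged ones are singled out by the triangle condition. Chepoi and Osajda \cite{CO} proved that locally finite weakly bridged graphs are dismantlable and that every finite group acting on one of them stabilizes a clique. Both properties fail for the 5-cycle, which is a CB-graph.

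The general theory of CB-graphs was developed by Chalopin, Chepoi, and Giocanti \cite{CCG}. They gave metric and local-to-global characterizations of these graphs and proved that CB-groups are biautomatic. They left open whether CB-groups are weakly systolic \cite[Question 6.24]{CCG}. Their normal clique-paths exist in every graph with 2-convex balls, but their proof of biautomaticity uses full convexity. Recently, Oyakawa \cite{Oya} extended biautomaticity from weakly systolic groups to 7-located 5-systolic groups. This goes in another direction, since his complexes still satisfy the triangle condition.

We answer the question of \cite{CCG} in the affirmative, and we allow an arbitrary bound on the lengths of isometric cycles in place of 5. Graphs admitting such a bound are the \emph{shortcut graphs} of Hoda \cite{Hod}. Thus, compared with the biautomaticity theorem of \cite{CCG}, the hypothesis on the graph is weaker and the conclusion is stronger. One cannot simply fill in the pentagons, because some CB-graphs are not isometric subgraphs of any weakly bridged graph (Example \ref{ex:noembed}). Instead, we delete all edges at which the triangle condition fails for some basepoint, and we call the resulting connected components \emph{pieces}. Our main results are the following:
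\begin{itemize}
\item in every graph with 2-convex balls, each piece is an isometric weakly bridged subgraph (Theorem \ref{thm:pieces});
\item a group acts geometrically on a shortcut graph with 2-convex balls iff it is a CB-group iff it is weakly systolic; in particular, all these groups are biautomatic (Theorem \ref{thm:groups});
\item every CB-graph has a canonical tree-decomposition whose bags are its pieces and convex sets of diameter 2; consequently, it is quasi-isometric to a weakly bridged graph, with absolute constants (Theorem \ref{thm:tree} and Corollary \ref{cor:qi}).
\end{itemize}
The last result has two precursors: finite 2-connected triangle-free CB-graphs have diameter at most 2 \cite[Proposition 3.10]{CCG}, and so do all cycles of a CB-graph with unique geodesics, as shown by Elder and Piggott \cite{EP}. We also give a negative answer to the question of \cite{CCG} about cores (Example \ref{ex:core}). We do not settle what happens to the group-theoretical result without a bound on isometric cycles; see Remark \ref{rem:bound}.

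\section{Preliminaries}

\subsection{Graphs}\label{ss:graphs}
Our graphs $G=(V,E)$ are simple and connected. They may be infinite, but they contain no infinite cliques. The graph-distance is denoted by $d$. We write $x\sim y$ if $d(x,y)=1$ and $x\simeq y$ if $d(x,y)\le 1$. A \emph{geodesic} is a shortest path, and the \emph{interval} $I(u,v)$ is the set of vertices lying on $(u,v)$-geodesics. The ball of radius $r$ around a vertex or a set $S$ is $B_r(S)$. A subgraph is \emph{isometric} if its own distance coincides with $d$. A set is \emph{convex} if it contains the interval between any two of its vertices, and \emph{2-convex} if this holds for pairs at distance 2. A \emph{pentagon} is an induced 5-cycle. A vertex adjacent to all its vertices is \emph{universal}, and a pentagon without universal vertices is \emph{empty}.

A \emph{$u$-parent} of $x$ is a neighbor $y$ of $x$ with $d(u,y)=d(u,x)-1$. The balls of $G$ are 2-convex iff the following holds for every $u$:
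\begin{itemize}
\item[(P)] if $y,y'$ are $u$-parents of the same vertex, then $y\simeq y'$.
\end{itemize}
At distance 2, this says that $G$ has no induced 4-cycles, which we use in the following form:
\begin{itemize}
\item[(Q)] if $a\simeq b\simeq c\simeq e\simeq a$, then $a\simeq c$ or $b\simeq e$.
\end{itemize}

We say that an edge $xy$ is \emph{split} by a vertex $t$ if $d(t,x)=d(t,y)$ and $x,y$ have no common $t$-parent. This forces $d(t,x)\ge 2$. Let $K(t)$ be the set of edges split by $t$. An edge is \emph{singular} if it is split by some vertex, and \emph{regular} otherwise. The \emph{triangle condition} says that all edges are regular. The \emph{pieces} of $G$ are the connected components of the spanning subgraph formed by the regular edges.

A graph is \emph{weakly bridged} if it satisfies (P) and the triangle condition; see \cite[Theorem 3.1]{CO} for equivalent definitions. Convex subgraphs of weakly bridged graphs are clearly weakly bridged. So is any graph obtained by joining disjoint weakly bridged graphs by bridges, following the pattern of a tree. Indeed, on each of these graphs the distance to a basepoint differs by a constant from the distance to one of its own vertices, and the ends of a bridge are never equidistant from the basepoint.

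\subsection{Group actions}
An action of a group on a graph is \emph{geometric} if vertex stabilizers are finite and there are finitely many orbits of vertices and edges. The graph is then locally finite. A group is \emph{weakly systolic} (respectively, a \emph{CB-group}) if it acts geometrically on a weakly bridged graph (respectively, on a CB-graph). We will use Dunwoody's accessibility theorem.

\begin{theorem}[\cite{Dun}]\label{thm:dun}
Every finitely presented group acts on a tree without inversions and with finitely many orbits of edges, so that edge stabilizers are finite and each vertex stabilizer is either finite, or finitely generated and one-ended.
\end{theorem}

\subsection{Known results about convex balls}

\begin{theorem}[\cite{SC,FJ}]\label{thm:cb}
A graph is a CB-graph iff it satisfies \textup{(P)} and all its isometric cycles have length $3$ or $5$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.1, Lemma 3.6, Theorem 6.18]{CCG}}]\label{thm:ccg}\leavevmode
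\begin{itemize}
\item[(a)] In a graph with $2$-convex balls, if $d(u,x)\ge2$, then some vertex is a $u$-parent of all $u$-parents of $x$.
\item[(b)] In a CB-graph, the union of two empty pentagons with a common edge has diameter $2$.
\item[(c)] CB-groups are biautomatic.
\end{itemize}
\end{theorem}

\begin{theorem}[{\cite[Theorems A and C]{CO}}]\label{thm:co}
Let $H$ be a weakly bridged graph.
\begin{itemize}
\item[(a)] The balls of $H$ are convex.
\item[(b)] For $k\ge1$ and any nonempty clique $\sigma\subseteq B_k(y)$, there is $z\in B_{k-1}(y)$ such that $\sigma\cup\{z\}$ is a clique.
\item[(c)] If $H$ is locally finite, then every finite group acting on $H$ stabilizes a nonempty clique.
\end{itemize}
\end{theorem}

\section{Split edges}\label{sec:split}

In this section and the next, $G$ is a graph with 2-convex balls. We begin by describing how the set $K(t)$ depends on $t$.

\begin{lemma}\label{lem:basic}
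Let $xy\in K(t)$ and $k=d(t,x)$.
\begin{itemize}
\item[(a)] If $z\sim x,y$, then $d(t,z)=k$ and at least one of $xz,yz$ belongs to $K(t)$.
\item[(b)] If $t\in I(v,x)$, then $xy\in K(v)$.
\item[(c)] If $s\in I(t,x)\cap I(t,y)$, then $xy\in K(s)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The case $d(t,z)=k-1$ is excluded by definition, and the case $d(t,z)=k+1$ by Theorem \ref{thm:ccg}(a). Suppose that $x,z$ have a common $t$-parent $a$ and that $y,z$ have a common $t$-parent $b$. Then $a\simeq b$ by (P). By (Q) for $x,a,b,y$, one of $a,b$ is a common $t$-parent of $x$ and $y$, a contradiction.

(b) By induction on $d(v,t)$, we may assume that $v\sim t$, so that $d(v,x)=k+1$. Let $x',y'$ be $t$-parents of $x,y$, respectively. Since $x'$ is a $v$-parent of $x$ and $x'\not\simeq y$, the vertex $y$ is not a $v$-parent of $x$. Hence $d(v,y)=k+1$ and $y'$ is a $v$-parent of $y$. Suppose that $x,y$ have a common $v$-parent $z$. Then $z\simeq x',y'$ by (P), and $d(t,z)=k$ by (a). Thus neither $xz$ nor $yz$ is split by $t$, contrary to (a).

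(c) A common $s$-parent of $x$ and $y$ would be a common $t$-parent.
\end{proof}

A vertex $t$ is an \emph{apex} of $xy$ if $xy\in K(t)$ and no neighbor of $t$ is closer than $t$ to both $x$ and $y$. By Lemma \ref{lem:basic}(c), each edge $xy\in K(u)$ has an apex in $I(u,x)\cap I(u,y)$. For graphs with unique geodesics, part (b) of the next lemma is known; see \cite[Lemma 3.1]{EGPST} and the references given there.

\begin{lemma}\label{lem:apex}
Let $xy\in K(t)$ and $k=d(t,x)$.
\begin{itemize}
\item[(a)] If $t'\sim t$, $d(t',y)=k-1$, and $d(t',x)=k$, then $t$ is an apex of $xy$ and $x$ is an apex of $tt'$.
\item[(b)] If $t$ is an apex of $xy$, then the edge $xy$, any $(t,x)$-geodesic, and any $(t,y)$-geodesic form an isometric cycle of length $2k+1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that a neighbor $s$ of $t$ is closer to both $x$ and $y$. Then $xy\in K(s)$. The vertices $s,t'$ are distinct $y$-parents of $t$, so $s\sim t'$ and $s\in I(t',x)$. Lemma \ref{lem:basic}(b) gives $xy\in K(t')$, which is impossible since $d(t',x)\ne d(t',y)$. Thus $t$ is an apex of $xy$.

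Suppose next that $t,t'$ have a common $x$-parent $s$. Any $y$-parent $t''$ of $t'$ is also an $x$-parent of $t'$. Hence $s\simeq t''$ and $d(s,y)\le k-1$, which contradicts that $t$ is an apex. Therefore $tt'\in K(x)$. The first paragraph, applied to the edge $tt'$, the vertex $x$, and its neighbor $y$, shows that $x$ is an apex of $tt'$.

(b) Write the closed walk as $(c_0,\ldots,c_{2k})$, with indices modulo $2k+1$, where $c_0=t$, $c_k=x$, and $c_{k+1}=y$. Suppose that $c_i$ is an apex of $c_{i+k}c_{i+k+1}$ and is at distance $k$ from its ends. Then (a) applies with $t'=c_{i-1}$ and shows that the same holds for the index $i+k$. This property holds for $i=0$, and $k$ is coprime to $2k+1$, so it holds for all $i$. Thus all arcs of length $k$ are geodesics.
\end{proof}

\begin{lemma}\label{lem:move}
If $t\sim t'$ and $xy\in K(t)\setminus K(t')$, then the edge $tt'$ is singular and $G$ has an isometric cycle of length $2d(t,x)+1$. In particular, $K(u)=K(v)$ whenever $u$ and $v$ lie in the same piece.
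\end{lemma}

\begin{proof}
Let $k=d(t,x)$. By Lemma \ref{lem:basic}(b) and (c), the distances from $t'$ to $x$ and $y$ are at most $k$ and are not both equal to $k-1$. If they differ, Lemma \ref{lem:apex} applies. Otherwise both are equal to $k$, and $x,y$ have a common $t'$-parent $z$. By Lemma \ref{lem:basic}(a), one of $xz,yz$ is split by $t$, and Lemma \ref{lem:apex} applies to that edge.
\end{proof}

\begin{lemma}\label{lem:interval}
No edge of $K(u)\cap K(v)$ has an end in $I(u,v)$.
\end{lemma}

\begin{proof}
Suppose that $xy\in K(u)\cap K(v)$ and $x\in I(u,v)$. Then also $y\in I(u,v)$. Let $t\in I(u,x)\cap I(u,y)$ be an apex of $xy$, let $t'$ be a $y$-parent of $t$, and let $t''$ be an $x$-parent of $t$. By Lemma \ref{lem:apex}(a), $tt'\in K(x)$. On the other hand, $t'$ and $t''$ are $v$-parents of $t$, so $t'\simeq t''$. Thus $t''$ is a common $x$-parent of $t$ and $t'$, a contradiction.
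\end{proof}

\section{Weakly bridged pieces}\label{sec:pieces}

This section is devoted to the following theorem and to a local version of it (Proposition \ref{prop:local}).

\begin{theorem}\label{thm:pieces}
Every piece of a graph with $2$-convex balls is an isometric weakly bridged subgraph.
\end{theorem}

A \emph{wall} is a set of the form $K_k(t)=\{xy\in K(t): d(t,x)=k\}$. By Lemma \ref{lem:basic}(a), no triangle has exactly one edge in a given wall. The idea is to deform a path into a geodesic without crossing any wall that the path avoids.

\subsection{Trapezoids}
The main step is the case of a path which is longer than a geodesic by one, while all its proper subpaths are geodesics.

\begin{lemma}\label{lem:trapezoid}
Let $\Sigma=K_k(t)$ be a wall, let $(s=x_0,x_1,\ldots,x_n)$ be a geodesic with $n\ge2$, and let $y$ be a neighbor of $x_n$ with $d(x_0,y)=d(x_1,y)=n$. Assume that
\begin{itemize}
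\item[(i)] no edge of the path $(x_0,\ldots,x_n,y)$ belongs to $\Sigma$;
\item[(ii)] no vertex of $I(s,y)$ is incident both to an edge of $\Sigma$ and to an edge of $K(s)$.
\end{itemize}
Then $wx_n\notin\Sigma$ for every common $s$-parent $w$ of $x_n$ and $y$.
\end{lemma}

\begin{proof}
Consider a counterexample with $n$ minimal, and set $x=x_n$ and $x'=x_{n-1}$. Thus $wx\in\Sigma$. Since $d(x_1,y)=n$, we have $y\not\simeq x'$. Hence $w\neq x'$, and $w\sim x'$ by (P). By Lemma \ref{lem:basic}(a) and (i), the vertices $y$ and $x'$ are at distance $k$ from $t$, and $wy,wx'\in\Sigma$. By (i) again, $y,x$ have a common $t$-parent $a$, and $x,x'$ have a common $t$-parent $b$. We have
\[
a\simeq b,\qquad a\not\simeq w,\qquad b\not\simeq w,\qquad a\not\simeq x',\qquad b\not\simeq y.
\]
The first relation follows from (P), and the next two hold because $wx$ is split by $t$. The last two follow from (Q), since $w\sim y,x'$ and $y\not\simeq x'$.

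\begin{claim}\label{cl:y}
There is a common $s$-parent $y'$ of $x$ and $y$ such that $y'\sim x'$ and both $a$ and $b$ are $t$-parents of $y'$.
\end{claim}

\begin{proof}
If $d(s,a)=n-1$, then $a$ and $w$ are $s$-parents of $y$. If $d(s,a)=n+1$, then $b$ and $y$ are $s$-parents of $a$, because $b\sim x'$. Both cases contradict (P), so $d(s,a)=n$. Since $wy\in\Sigma$, condition (ii) shows that $y$ and $a$ have a common $s$-parent $y'$. It is different from $w$ and from $x'$, as it is adjacent to $a$.

Now $y'\sim w$ by (P). Next, $y'\sim x$ by (Q) for $a,y',w,x$, and so $y'\sim x'$ by (P). Finally, $y'\simeq b$ by (Q) for $a,y',x',b$. Since $y'\sim w,x$, Lemma \ref{lem:basic}(a) gives $d(t,y')=k$. Thus $a$ and $b$ are $t$-parents of $y'$.
\end{proof}

By Theorem \ref{thm:ccg}(a), the $s$-parents $w,x',y'$ of $x$ have a common $s$-parent $w'$. Note that $w'\not\simeq x$.

\begin{claim}\label{cl:w}
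The edge $w'x'$ belongs to $\Sigma$.
\end{claim}

\begin{proof}
Since $w'\sim w,x'$ and $wx'\in\Sigma$, we have $d(t,w')=k$. Suppose that $w',x'$ have a common $t$-parent $c$. Then $c\simeq b$ by (P), and $c\not\simeq w$ because $wx'\in\Sigma$. Since $w\sim x,w'$ and $x\not\simeq w'$, (Q) yields $b\not\simeq w'$ and $c\not\simeq x$. By (Q) for $b,c,w',y'$, we get $c\simeq y'$. Thus $a$ and $c$ are $t$-parents of $y'$, whence $a\simeq c$. But then $a,x,x',c$ violate (Q).
\end{proof}

If $n=2$, then $w'x'=x_0x_1$, and Claim \ref{cl:w} contradicts (i). Let $n\ge3$. We have $d(x_0,y')=n-1$, and $d(x_1,y')=n-1$ because $y'\sim y,x'$. The edge $x'y'$ is not in $\Sigma$, since its ends have the common $t$-parent $b$. Also, $I(s,y')\subseteq I(s,y)$. Therefore $(x_0,\ldots,x_{n-1})$, $y'$, and $w'$ form a smaller counterexample.
\end{proof}

\subsection{Straightening paths}
Let $F$ be a union of walls. We call an edge \emph{free} if it is not in $F$, and a path \emph{free} if all its edges are free. If two edges of a triangle are free, then so is the third.

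\begin{lemma}\label{lem:straight}
Let $u$ be a vertex and let $J$ be a set of vertices such that $I(u,x)\subseteq J$ for all $x\in J$. Assume that
\begin{itemize}
\item[$(*)$] whenever $xy\in K(u)$ and $x\in J$, all edges incident to $x$ are free, and some vertex of $I(u,x)\cap I(u,y)$ is joined to $x$ and to $y$ by free geodesics.
\end{itemize}
Let $xy$ be a free edge with $x,y\in J$, and suppose that there is a free $(u,x)$-geodesic. Then:
\begin{itemize}
\item[(a)] if $d(u,x)=d(u,y)$ and $xy\notin K(u)$, then $x,y$ have a common $u$-parent $w$ such that $wx$ and $wy$ are free;
\item[(b)] there is a free $(u,y)$-geodesic.
\end{itemize}
\end{lemma}

\begin{proof}
(a) On a free $(u,x)$-geodesic, let $s$ be the last vertex belonging to $I(u,y)$, and let $(s=x_0,\ldots,x_n=x)$ be the rest of this geodesic. Then $d(s,y)=n\ge1$. If $n=1$, take $w=s$. Otherwise, note that $d(x_1,y)=n$ by the choice of $s$. By Lemma \ref{lem:basic}(b), every edge of $K(s)$ with an end in $I(s,y)$ belongs to $K(u)$. This has two consequences. First, $xy\notin K(s)$, so $x,y$ have a common $s$-parent $w$, which is also a common $u$-parent. Second, by $(*)$ and since $I(s,y)\subseteq J$, condition (ii) of Lemma \ref{lem:trapezoid} holds for each wall $\Sigma\subseteq F$. By that lemma $wx$ is free, and hence $wy$ is free.

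(b) Call a vertex \emph{reachable} if it is joined to $u$ by a free geodesic. We use induction on $m=d(u,x)$. If $d(u,y)=m+1$, there is nothing to prove; this covers $m=0$.

Observe that if $z\in J$ is reachable, $d(u,z)\le m$, and $z'$ is a $u$-parent of $z$ with $zz'$ free, then $z'$ is reachable. Indeed, let $z''$ precede $z$ on a free $(u,z)$-geodesic. By (P), either $z''=z'$, or $z''z'$ is the third edge of a triangle with two free edges. In the second case, the induction hypothesis applies to $z''z'$.

This observation settles the case $d(u,y)=m-1$. If $d(u,y)=m$, then by (a) or by $(*)$ some $s\in I(u,x)\cap I(u,y)$ is joined to $x$ and to $y$ by free geodesics. Applying the observation along the first geodesic, we see that $s$ is reachable. Hence so is $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pieces}]
Let $F$ be the union of all walls, so that the free edges are the regular ones. Let $H$ be a piece, $u\in H$, and $J=\bigcup_{v\in H}I(u,v)$. By Lemma \ref{lem:move}, $K(v)=K(u)$ for all $v\in H$. Hence, by Lemma \ref{lem:interval}, no edge of $K(u)$ has an end in $J$, and $(*)$ holds vacuously. Applying Lemma \ref{lem:straight}(b) along paths of $H$, we see that every vertex of $H$ is joined to $u$ by a geodesic of $G$ contained in $H$. As $u$ is arbitrary, $H$ is isometric, and so it inherits (P). By Lemma \ref{lem:straight}(a), $H$ satisfies the triangle condition.
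\end{proof}

When isometric cycles are short, singular edges have no effect far away from them.

\begin{proposition}\label{prop:local}
Suppose that all isometric cycles of $G$ have length at most $2R+1$, and let $S\subseteq V$. If some $(u,v)$-path $\gamma$ has no singular edge with an end in $B_{4R}(S)$, then some $(u,v)$-geodesic has no singular edge with an end in $S$.
\end{proposition}

\begin{proof}
Let $F$ be the union of the walls $K_k(t)$ with $k\le R$ and $t\in B_R(S)$. By Lemma \ref{lem:apex}(b), an apex of an edge is at distance at most $R$ from its ends. Thus $F$ contains all singular edges with an end in $S$. All edges of $F$ are singular and have their ends in $B_{2R}(S)$, so $\gamma$ is free. By Lemma \ref{lem:straight}(b), it suffices to verify $(*)$ for $J=\bigcup_{z\in\gamma}I(u,z)$.

Let $xy\in K(u)$ with $x\in I(u,z)$ and $z\in\gamma$. By Lemma \ref{lem:interval}, $xy\notin K(z)$. Hence $\gamma$ has an edge $tt'$ with $xy\in K(t)\setminus K(t')$. By Lemma \ref{lem:move}, $tt'$ is singular and $d(t,x)\le R$. It follows that $d(t,S)>4R$ and $d(x,S)>3R$. Take an apex of $xy$ in $I(u,x)\cap I(u,y)$ and a cycle given by Lemma \ref{lem:apex}(b). This cycle lies in $B_R(x)$, so it avoids $B_{2R}(S)$. Therefore all edges incident to its vertices are free, which proves $(*)$.
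\end{proof}

\section{Weak systolicity}\label{sec:groups}

We now come to the main result of the paper.

\begin{theorem}\label{thm:groups}
For a group $\Gamma$, the following are equivalent:
\begin{itemize}
\item[(i)] $\Gamma$ is weakly systolic;
\item[(ii)] $\Gamma$ is a CB-group;
\item[(iii)] $\Gamma$ acts geometrically on a graph with $2$-convex balls whose isometric cycles have bounded length.
\end{itemize}
In particular, every group satisfying \textup{(iii)} is biautomatic.
\end{theorem}

The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) follow from Theorems \ref{thm:co}(a) and \ref{thm:cb}, and the last assertion follows from the equivalence and Theorem \ref{thm:ccg}(c). The next two subsections prove (iii)$\Rightarrow$(i).

Let $\Gamma$ act geometrically on a graph $G$ with 2-convex balls whose isometric cycles have length at most $2R+1$. Attach a disk along each isometric cycle. The resulting complex is simply connected, since a shortest closed walk which is not null-homotopic would be an isometric cycle. The action of $\Gamma$ on it is proper and cocompact, so $\Gamma$ is finitely presented \cite[Chapter I.8]{BH}. Let $T$ be a tree given by Theorem \ref{thm:dun}.

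\subsection{One-ended vertex groups}
Let $p$ be a vertex of $T$ whose stabilizer $\Lambda$ is one-ended. Our aim is to show that $\Lambda$ is weakly systolic. The first lemma is standard and does not use convexity. For a set $U$ of vertices, $\partial U$ denotes the set of vertices outside $U$ with a neighbor in $U$.

\begin{lemma}\label{lem:Y}
There are an integer $D$ and a set $Y\subseteq V$, which is a finite union of $\Lambda$-orbits, such that:
\begin{itemize}
\item[(a)] for each finite $W\subseteq V$, one component of $G-W$ contains all but finitely many vertices of $Y$;
\item[(b)] $\diam(\partial U)\le D$ for each component $U$ of $G-Y$;
\item[(c)] there is a bi-infinite geodesic $(\ell_i)_{i\in\mathbb Z}$ with $I(\ell_i,\ell_j)\subseteq Y$ for all $i,j$.
\end{itemize}
\end{lemma}

\begin{proof}
Finite subgroups of $\Gamma$ fix vertices of $T$, so there is an equivariant map $\varphi\colon V\to V(T)$. For an edge $e$ of $T$, let $V_e$ be the set of ends of those edges $xy$ of $G$ for which $e$ separates $\varphi(x)$ from $\varphi(y)$. The pairs $(xy,e)$ with this property form finitely many $\Gamma$-orbits, and the stabilizer of $e$ is finite. Hence the sets $V_e$ are finite. Since $T$ has finitely many orbits of edges, their diameters are bounded by some $D_0$.

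Let $Y_0$ be the union of $\varphi^{-1}(p)$ and of the sets $V_e$ with $e$ incident to $p$. This is a finite union of $\Lambda$-orbits. It is nonempty, since otherwise $\varphi(V)$ would lie in a single component of $T-p$ and the infinite group $\Lambda$ would fix an edge. Thus $Y_0$ is infinite. If $U$ is a component of $G-Y_0$, then $\varphi$ maps $U\cup\partial U$ into one component of $T-p$, and $\partial U\subseteq V_e$ for the edge $e$ joining this component to $p$. So $\diam(\partial U)\le D_0$.

Set $Y=B_{D_0}(Y_0)$. Then (b) holds with $D=3D_0$, and every geodesic between two vertices of $Y_0$ lies in $Y$. In particular, $Y$ induces a connected subgraph. The group $\Lambda$ acts on it geometrically, so it is one-ended, which gives (a). Finally, take longer and longer geodesics between vertices of $Y_0$, and translate their middle vertices by $\Lambda$ into a fixed finite set. By local finiteness, a subsequence converges to a bi-infinite geodesic. Each of its finite subpaths extends to a geodesic between vertices of $Y_0$, which gives (c).
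\end{proof}

\begin{lemma}\label{lem:unique}
Exactly one piece of $G$ has infinite intersection with $Y$.
\end{lemma}

\begin{proof}
Fix $m\ge1$, and set $n=m+4R+1$, $u=\ell_{-n}$, $v=\ell_n$, and
\[
S=\{x\in I(u,v): n-m\le d(u,x)\le n+m\}\subseteq Y.
\]
For $i\ge n$ and $x\in S$, we have $d(\ell_{\pm i},x)\ge i-m>4R$. Thus the rays $(\ell_i)_{i\ge n}$ and $(\ell_{-i})_{i\ge n}$ lie in $Y$ and avoid the finite set $B_{4R}(S)$. By Lemma \ref{lem:Y}(a), some $(u,v)$-path avoids $B_{4R}(S)$. By Proposition \ref{prop:local}, there is a $(u,v)$-geodesic whose $2m+1$ vertices in $S$ belong to a single piece. So the intersections of pieces with $Y$ have unbounded size. The pieces meeting $Y$ form finitely many $\Lambda$-orbits, and therefore one of these intersections is infinite.

Now let $H,H'$ be pieces having infinite intersection with $Y$. Pick $u\in H$ and $v\in H'$, and set $S=I(u,v)$. By Lemma \ref{lem:Y}(a), some path from $H$ to $H'$ avoids $B_{4R}(S)$. Extend it inside $H$ and $H'$ to a $(u,v)$-path. By Proposition \ref{prop:local}, some $(u,v)$-geodesic has only regular edges. Hence $H=H'$.
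\end{proof}

\begin{proposition}\label{prop:oneended}
The group $\Lambda$ acts geometrically on an isometric weakly bridged subgraph of $G$.
\end{proposition}

\begin{proof}
Let $H$ be the piece given by Lemma \ref{lem:unique}. It is $\Lambda$-invariant, and by Theorem \ref{thm:pieces} it is isometric and weakly bridged. From now on, balls, intervals, and boundaries are taken in $H$. Let $Z=V(H)\cap Y$. For each component $U$ of $H-Z$, the set $\partial U$ is nonempty and has diameter at most $D$, by Lemma \ref{lem:Y}(b). Thus $C_U=\bigcap_{z\in\partial U}B_D(z)$ contains $\partial U$, and it is convex by Theorem \ref{thm:co}(a). Set
\[
Z^*=Z\cup\bigcup_U\,(U\cap C_U).
\]
This set is $\Lambda$-invariant and is contained in $B_D(Z)$, so it is a finite union of $\Lambda$-orbits.

It remains to check that $Z^*$ is convex in $H$. Let $x$ lie on a geodesic between two vertices of $Z^*$, and suppose that $x$ belongs to a component $U$ of $H-Z$. Follow the geodesic from $x$ in both directions until it meets $Z$ or ends. We arrive at two vertices of $\partial U\cup(U\cap C_U)\subseteq C_U$. By convexity $x\in C_U$, and so $x\in Z^*$.
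\end{proof}

\subsection{Amalgams over finite subgroups}
To reassemble $\Gamma$ from its vertex groups, we need finite subgroups to fix vertices rather than cliques. For this we pass to the 1-skeleton of the face complex, a construction known from the systolic setting \cite{JS10}. The corresponding combination theorem for systolic groups is \cite[Theorem D]{CO}, which builds on \cite{Prz}.

For a graph $H$, let $H^*$ be the graph whose vertices are the nonempty cliques of $H$, two distinct cliques being adjacent if their union is a clique.

\begin{lemma}\label{lem:face}
If $H$ is weakly bridged, then so is $H^*$.
\end{lemma}

\begin{proof}
For cliques $\sigma,\tau$, let $\delta(\sigma,\tau)=\max\{d(x,y):x\in\sigma,\ y\in\tau\}$. We assert that if $\delta(\sigma,\tau)=k\ge2$, then there is a vertex $z$ such that $\sigma\cup\{z\}$ is a clique and $\tau\subseteq B_{k-1}(z)$.

Among the vertices $z$ such that $\sigma\cup\{z\}$ is a clique and $\tau\subseteq B_k(z)$, which include those of $\sigma$, choose one with $\tau'=\tau\cap B_{k-1}(z)$ as large as possible. Suppose that there is $y'\in\tau\setminus\tau'$. By Theorem \ref{thm:co}(b), $z$ has a $y'$-parent $z'$ such that $\sigma\cup\{z,z'\}$ is a clique. Clearly $\tau\subseteq B_k(z')$. Let $y\in\tau'$. Then $d(z,y)=k-1$, and any $y$-parent $w$ of $z$ is also a $y'$-parent of $z$. Hence $w\simeq z'$ and $d(z',y)\le k-1$. So $\tau'\cup\{y'\}\subseteq B_{k-1}(z')$, contrary to the choice of $z$.

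By this assertion and the triangle inequality, the distance in $H^*$ between distinct cliques is $\delta$. Applying the assertion to the union of two adjacent cliques, we obtain the triangle condition for $H^*$. Finally, let $\rho,\rho'$ be $\tau$-parents of $\sigma$, where $\delta(\sigma,\tau)=k\ge2$. Pick $x\in\sigma$ and $y\in\tau$ with $d(x,y)=k$. All vertices of $\rho\cup\rho'$ are $y$-parents of $x$, so $\rho\cup\rho'$ is a clique. Thus $H^*$ satisfies (P).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:groups}]
The stabilizer of each vertex $p$ of $T$ acts geometrically on a weakly bridged graph $H_p$ in which each of its finite subgroups fixes a vertex. If the stabilizer is finite, take a single vertex. Otherwise, take $H^*$ for a graph $H$ given by Proposition \ref{prop:oneended}, and use Lemma \ref{lem:face} and Theorem \ref{thm:co}(c). Making this choice for one vertex in each orbit and inducing the actions, we obtain an action of $\Gamma$ on the disjoint union of the graphs $H_p$, $p\in V(T)$.

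For one edge $e=pq$ in each orbit of edges of $T$, choose vertices $x\in H_p$ and $y\in H_q$ fixed by the stabilizer of $e$, and add the edge $xy$ and all its translates. The added edges correspond bijectively to the edges of $T$. So the resulting graph is connected and they are bridges of it. By Subsection \ref{ss:graphs}, this graph is weakly bridged. The action of $\Gamma$ on it has finite vertex stabilizers and finitely many orbits of vertices and edges. This proves (iii)$\Rightarrow$(i).
\end{proof}

\begin{remark}\label{rem:bound}
The bound on isometric cycles is used twice: for finite presentability and in Proposition \ref{prop:local}. We did not succeed in removing it. For locally finite quasi-transitive graphs with unique geodesics, the preprint \cite{EGPST} asserts that such a bound is automatic. We do not use this assertion, as we could not justify the case $\xi_o(1)=p$ in the proof of Theorem 4.8 there.
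\end{remark}

\begin{question}
Is every finitely presented group acting geometrically on a graph with 2-convex balls weakly systolic?
\end{question}

\section{A tree-decomposition of CB-graphs}\label{sec:tree}

In this section, $G$ is a CB-graph, not necessarily locally finite. We describe how its pieces fit together, without assuming any group action. The \emph{cavity} of an empty pentagon $\pi$ is the convex set
\[
A(\pi)=\bigcap_{x\in\pi}B_2(x).
\]
Let $T(G)$ be the bipartite graph whose vertices are the pieces and the distinct cavities, a piece and a cavity being adjacent if they intersect.

\begin{theorem}\label{thm:tree}
For every CB-graph $G$, the graph $T(G)$ is a tree, and each edge of $G$ lies in a piece or in a cavity. The pieces are isometric and weakly bridged, and the cavities are convex and have diameter $2$.
\end{theorem}

Each vertex of $G$ lies in exactly one piece, so the pieces and cavities containing it span a star of $T(G)$. Thus $T(G)$ is a tree-decomposition of $G$, invariant under all automorphisms.

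\subsection{Cavities}
We first collect some elementary facts.

\begin{lemma}\label{lem:pent}
Let $\pi=x_1x_2x_3x_4x_5$ be an empty pentagon.
\begin{itemize}
\item[(a)] No vertex $u$ satisfies $u\simeq x_1,x_2,x_4$. If $u\simeq x_1,x_2$, then $u\in A(\pi)$.
\item[(b)] If $u\simeq x_1,x_3$, then $x_1ux_3x_4x_5$ is an empty pentagon.
\item[(c)] There is no clique $C$ with $\pi\subseteq B_1(C)$.
\end{itemize}
Moreover, for any vertex $u$ and any edge $xy$ in $B_2(u)$:
\begin{itemize}
\item[(d)] either some vertex $z$ satisfies $z\simeq u,x,y$, or the edge $xy$, any $(u,x)$-geodesic, and any $(u,y)$-geodesic form an empty pentagon.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By (Q), a vertex $u\simeq x_1,x_2,x_4$ would be universal. If $u\simeq x_1,x_2$, then $B_2(u)$ contains $x_3$ and $x_5$, and hence $x_4$.

(b) By (a), $u\not\simeq x_4,x_5$, and no vertex is adjacent to all of $x_3,x_4,x_1$.

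(c) Suppose that $C$ exists. By (Q), for each $i$ there is $q_i\in C$ with $q_i\simeq x_i,x_{i+1}$. By (Q) for $q_1,x_2,x_3,q_3$, we have $q_1\simeq x_3$ or $q_3\simeq x_2$; by symmetry assume the first. Then $q_1\not\simeq x_4,x_5$ by (a). Now (Q) for $q_1,x_3,x_4,q_4$ and for $q_1,x_1,x_5,q_4$ gives $q_4\simeq x_3,x_1$, contrary to (a).

(d) If there is no such $z$, then $d(u,x)=d(u,y)=2$ and $u$ is an apex of $xy$. Lemma \ref{lem:apex}(b) gives a pentagon. It is empty, since a universal vertex could serve as $z$.
\end{proof}

By (a), all edges of an empty pentagon are singular. Conversely, by Lemma \ref{lem:apex}(b) and Theorem \ref{thm:cb}, every singular edge has an apex at distance 2, and so it lies on an empty pentagon. Call two empty pentagons \emph{linked} if they are joined by a sequence of empty pentagons in which consecutive ones share a path of length 2.

\begin{lemma}\label{lem:linked}
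Linked empty pentagons have the same cavity.
\end{lemma}

\begin{proof}
Let $\pi=x_1\cdots x_5$ and $\pi'$ be empty pentagons sharing the path $(x_1,x_2,x_3)$, and let $A,A'$ be their cavities. By Theorem \ref{thm:ccg}(b), $\pi\subseteq A'$. Suppose that $u\in A\setminus A'$. Since $A'$ is convex, the neighbors of $u$ in $A'$ form a clique $C$. By Theorem \ref{thm:ccg}(b), no empty pentagon contains both $u$ and an edge of $\pi'$. Hence Lemma \ref{lem:pent}(d) provides vertices $z\simeq u,x_1,x_2$ and $z'\simeq u,x_2,x_3$. By Lemma \ref{lem:pent}(a), $z,z'\in C$. The same lemma gives $z\not\simeq x_4$ and $z'\not\simeq x_5$, so $u$ is adjacent to neither $x_4$ nor $x_5$.

This holds for every $u\in A\setminus A'$. In other words, all neighbors of $x_4$ or $x_5$ in $A$ belong to $A'$. For $i=4,5$, a common neighbor of $u$ and $x_i$ lies in $A$ by convexity, and therefore in $C$. Thus $\pi\subseteq B_1(C)$, contrary to Lemma \ref{lem:pent}(c). So $A\subseteq A'$, and $A=A'$ by symmetry.
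\end{proof}

\begin{lemma}\label{lem:cavity}
Let $\pi$ be an empty pentagon. Every vertex of $A(\pi)$ lies on an empty pentagon linked to $\pi$. Consequently, $A(\pi)$ has diameter $2$, and $A(\pi')=A(\pi)$ for every empty pentagon $\pi'\subseteq A(\pi)$.
\end{lemma}

\begin{proof}
Let $\pi=x_1\cdots x_5$ and $u\in A(\pi)$. By Lemma \ref{lem:linked}, we are free to replace $\pi$ by a linked pentagon. First assume that $u\simeq x_1$. If $u\not\simeq x_2$, apply Lemma \ref{lem:pent}(d) to $u$ and $x_2x_3$. Either the path $(u,x_1,x_2,x_3)$ lies on an empty pentagon and we are done, or there is $z\simeq u,x_2,x_3$. In the second case $z\simeq x_1$ by (Q), and by Lemma \ref{lem:pent}(b) we can replace $x_2$ by $z$. So we may assume that $u\simeq x_2$ and, in the same way, that $u\simeq x_5$. Then we can replace $x_1$ by $u$. If $d(u,x_1)=2$, we apply this argument first to a common neighbor of $u$ and $x_1$, which lies in $A(\pi)$ by convexity, and then to $u$.

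By Lemma \ref{lem:linked}, it follows that $A(\pi)\subseteq B_2(u)$ for each $u\in A(\pi)$, so the diameter is 2. Hence $\pi'\subseteq A(\pi)$ implies $A(\pi)\subseteq A(\pi')$. In particular $\pi\subseteq A(\pi')$, which gives the reverse inclusion.
\end{proof}

\subsection{The tree of pieces and cavities}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
By Theorem \ref{thm:ccg}(b) and Lemma \ref{lem:cavity}, all empty pentagons through a singular edge $e$ have the same cavity, which we denote by $A(e)$. In view of Theorem \ref{thm:pieces} and Lemma \ref{lem:cavity}, it remains to show that $T(G)$ is a tree. Define a continuous map $\psi\colon G\to T(G)$ which collapses each piece to the corresponding vertex and sends each singular edge $xy$ to the walk $(\psi(x),A(xy),\psi(y))$. Its image contains all vertices, so $T(G)$ is connected.

Consider a triangle $xyz$ in which $xy$ is singular, and let $t$ be an apex of $xy$. By Lemma \ref{lem:basic}(a), a second edge, say $xz$, is split by $t$. By Lemma \ref{lem:pent}(d), there are empty pentagons through $xy$ and through $xz$ sharing a $(t,x)$-geodesic, so $A(xy)=A(xz)$. Thus each singular edge of a triangle has the same cavity as another edge of it, and at most one cavity occurs. It follows that $\psi$ maps each triangle, as well as each empty pentagon, to a point or into the star of one cavity. By Theorem \ref{thm:cb}, triangles and pentagons normally generate $\pi_1(G)$, and a pentagon with a universal vertex is filled by triangles. Hence $\psi$ sends every closed walk to a null-homotopic one.

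Suppose that $T(G)$ has a cycle $(H_0,A_1,H_1,\ldots,A_m,H_m=H_0)$. By Lemma \ref{lem:cavity}, a vertex of $H_{i-1}\cap A_i$ can be joined to a vertex of $H_i\cap A_i$ by a path of singular edges with cavity $A_i$. Connect these paths inside the pieces $H_i$. The image of the resulting closed walk is homotopic to the given cycle, a contradiction.
\end{proof}

\begin{corollary}\label{cor:qi}
For every CB-graph $G$, there is a weakly bridged graph $G'$ with $V(G)\subseteq V(G')$ such that $d_G\le d_{G'}\le 6d_G$ on $V(G)$ and every vertex of $G'$ is at distance at most $1$ from $V(G)$.
\end{corollary}

\begin{proof}
Take the disjoint union of the pieces. For each cavity $A$ add a vertex $c_A$, and for each piece $H$ meeting $A$ join $c_A$ to one vertex of $H\cap A$. Since $T(G)$ is a tree, the new edges are bridges, and the resulting graph $G'$ is weakly bridged. Two neighbors of $c_A$ are at distance at most 2 in $G$, which gives the first inequality. The pieces are isometric, so the ends of a singular edge $e$ are at distance at most 3 from $c_{A(e)}$ in $G'$. This gives the second inequality.
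\end{proof}

We end with two examples. The first shows that $d_{G'}=d_G$ cannot be achieved in Corollary \ref{cor:qi}.

\begin{example}\label{ex:noembed}
Take a path $(a,m,b)$. For each $z\in\{p,q,r\}$, add a triangle $zz_1z_2$ with $z_1\sim a,m$ and $z_2\sim m,b$. Finally, add the edge $pq$. The resulting graph $G$ has no induced 4-cycles, so its balls of radius 1 are convex. Its proper balls of larger radius are the complements of $\{r\}$, $\{r,r_1,r_2\}$, $\{p,q\}$, and $\{p,p_1,p_2,q,q_1,q_2\}$, and these are convex too. Suppose that $G$ is an isometric subgraph of a weakly bridged graph. The triangle condition gives a vertex $c\sim m,p,q$. By (Q), $c\simeq p_1,p_2,q_1,q_2$, and then $c\simeq a,b$. Thus $c\in I(a,b)\subseteq B_2(r)$ and $d(r,p)\le3$, whereas $d_G(r,p)=4$.
\end{example}

The second example shows that cut vertices do not suffice to decompose a CB-graph, even if it has no \emph{dominated} vertex, that is, no vertex $x$ with $B_1(x)\subseteq B_1(y)$ for some $y\ne x$.

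\begin{example}\label{ex:core}
Let $G_1$ be obtained from the Cayley graph of $\mathbb Z_9$ with generators $1,2$ (see \cite[Example 5.13]{CCG}) by adding a vertex $q$ adjacent to $0,2,7$. It has diameter 2 and no induced 4-cycles, so it is a CB-graph. Glue two copies $G_1,G_2$ of this graph along the edge $0q$, identifying $0$ in each copy with $q$ in the other. Every isometric cycle of the resulting graph $G$ lies in one copy.

Both copies are convex, so by symmetry it suffices to check (P) for $u\in G_2$ and $x\in G_1-\{0,q\}$. We use the names of $G_1$. If $d(u,q)<d(u,0)$, then the $u$-parents of $x$ are its $q$-parents. Otherwise, since $0$ dominates $q$ in $G_1$, either they lie in $\{0,q\}$ or they are the $0$-parents of $x$. In all cases they form a clique, and $G$ is a CB-graph by Theorem \ref{thm:cb}.

The graph $G$ is 2-connected and has diameter 4. Its vertex set is the disjoint union of two copies of $\mathbb Z_9$. No vertex is dominated within its own copy, and each vertex has four neighbors in its own copy and at most three in the other. Hence $G$ has no dominated vertex and is its own core. So the core of a finite CB-graph may have a 2-connected component of diameter larger than 2, which answers \cite[Question 5.9]{CCG} in the negative.
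\end{example}

\end{document}
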